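\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\mnr}{\mathfrak{m}}
\newcommand{\bu}{\langle u\rangle}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{MSW}{Magyar--Stein--Wainger}
\newtheorem*{Wooley}{Wooley}
\newtheorem*{Hypothesis}{Hypothesis $H_k(\theta)$}
\newtheorem*{Factorization}{The Factorization Lemma}
\newtheorem*{Ergodic}{Pointwise Ergodic Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The maximal theorem for arithmetic $k$-spheres]{A short proof of the maximal theorem for arithmetic $k$-spheres}
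\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hughes's $\ell^p$ bounds for the maximal function over lattice points on the hypersurfaces of Waring's problem. The proof needs no approximation formula, no sampling principle and no maximal theorem for continuous surfaces. We take absolute values inside the circle method integral at every scale, and factor each major arc operator by division with remainder. What is left follows from the Hardy--Littlewood maximal theorem and one square function. The same argument gives the Magyar--Stein--Wainger theorem and the pointwise ergodic theorem for $k$-spheres.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the main theorem of \cite{Hug13}, which bounds the maximal function over the integer solutions of $|y_1|^k+\dots+|y_d|^k=r^k$. We obtain the full range of dimensions and exponents, both in its explicit form and in its general form under a hypothesis on Weyl sums. We then deduce the accompanying ergodic theorem.

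\subsection{Arithmetic maximal functions}
Let $k\ge2$. The \emph{arithmetic $k$-sphere} of radius $r$ is
\[
S_r=\{y\in\Z^d:\ |y_1|^k+\dots+|y_d|^k=r^k\}.
\]
We only consider radii $r>0$ for which $S_r$ is non-empty; these satisfy $r^k\in\N$. For $f:\Z^d\to\mathbb C$ put
\[
A_rf(x)=\frac1{\#S_r}\sum_{y\in S_r}f(x-y),\qquad A_*f=\sup_r|A_rf|.
\]
As in earlier work, the averages are normalized with the estimate
\begin{equation}\label{waring}
\#S_r\eqsim r^{d-k}
\end{equation}
from Waring's problem. It is classical for $k=2$ and $d\ge5$. For $k\geq3$ it holds when $d\ge 2k^2+2k-3$ by \cite[Theorem 1.4]{Woo12} and \cite[Theorems 4.3 and 4.6]{Vau97}, which is enough for Theorems~\ref{thm:main} and \ref{thm:ergodic}. Since \cite{BDG16,Woo16} it is known for all $d>k(k+1)$; see \cite[Section 1]{ACHK18}.

\subsection{Previous results}
Magyar \cite{Mag97} bounded the supremum over one dyadic range of radii. The first bound for the full supremum, in \cite{MSW02}, concerns degree two and is sharp.

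\begin{MSW}
If $k=2$, $d\ge5$ and $p>\frac d{d-2}$, then $A_*$ is bounded on $\ell^p(\Z^d)$.
\end{MSW}

For higher degrees, Magyar \cite{Mag02} proved $\ell^2$ bounds, Hughes \cite{Hug13} proved Theorem~\ref{thm:main} below, and Anderson, Cook, Hughes and Kumchev \cite{ACHK18} enlarged its range. Endpoint estimates are in \cite{Ion04,Hug17,LL26}.

The proofs in \cite{Hug13,ACHK18} follow the plan of \cite{MSW02}. The multiplier of $A_r$ is approximated by a series of Gauss sums times Fourier transforms of surface measure. A maximal theorem for the continuous $k$-sphere is carried to $\Z^d$ by a Banach space valued sampling principle. The errors made in the approximation are then estimated one dyadic range at a time.

Two shorter arguments are known for $k=2$. That of Kesler, Lacey and Mena \cite{KLM20} still rests on the approximation formula and the sampling principle. That of Lyall, Magyar, Newman and Woolfitt \cite{LMNW} avoids both, and is the closest in spirit to ours. It treats $p=2$, using Poisson summation for theta functions and a frequency decomposition with moduli $\operatorname{lcm}(1,\dots,2^j)$.

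\subsection{Summary of results}
The following two theorems are Theorems 1 and 2 of \cite{Hug13}.

\begin{thm}\label{thm:main}
Let $k\ge3$, $d>2k^2(k-1)$ and $p>\frac{d}{d-k^2(k-1)}$. Then $A_*$ is bounded on $\ell^p(\Z^d)$.
\end{thm}

Commuting invertible measure preserving maps $\tau_1,\dots,\tau_d$ of a probability space $(\Omega,\mu)$ are \emph{strongly ergodic} if the family $(\tau_1^q,\dots,\tau_d^q)$ is ergodic for each $q\in\N$. Write $\tau^y=\tau_1^{y_1}\cdots\tau_d^{y_d}$ and $\mathfrak A_rf=(\#S_r)^{-1}\sum_{y\in S_r}f\circ\tau^y$.

\begin{thm}\label{thm:ergodic}
Let $k,d,p$ be as in Theorem~\ref{thm:main}, let $\tau$ be strongly ergodic and let $f\in L^p(\Omega)$. Then $\mathfrak A_rf\to\int f\,d\mu$ almost everywhere as $r\to\infty$.
\end{thm}

Our starting point is Magyar's bound for the averages with $R/2\le r<R$ by an integral $R^k\int_0^1|T_{R,t}f|\,dt$, where $T_{R,t}$ is an oscillatory average over a cube of side $R$. The new step is to keep this bound while taking the supremum over $R$. On the major arcs we write $t=a/q+uR^{-k}$ and \emph{hold $a/q$ and $u$ fixed as $R$ varies}. Up to a summable error, $T_{R,t}$ is then the single operator $T_{q,a/q}$ followed by an average along $q\Z^d$. The first factor decays in $q$. The second runs over lacunary scales, and its maximal function decays in $u$. Summing over $a/q$ and integrating in $u$ ends the proof.

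Apart from \eqref{waring} and the bound for Weyl sums, we use only Dirichlet's approximation theorem, van der Corput's lemma, the Hardy--Littlewood maximal theorem, Plancherel's theorem and interpolation. The Approximation Formula of \cite{Hug13} is bypassed, and we do not reprove it.

\begin{rem}
Several ingredients are borrowed. Interpolating for each fixed $t$ is done in \cite{Mag97,Hug13}. Separating an arithmetic factor from an analytic one is an idea of \cite{MSW02}, where it is applied to multipliers. Our version applies to kernels the substitution $y=qm+b$ by which Weyl sums are classically approximated on major arcs \cite[Chapter 2]{Vau97}. The square function in Proposition~\ref{prop:lacunary} is the standard one for lacunary maximal functions, as in \cite{DRdF86}, and Lemma~\ref{lem:minor} is the usual pruning of arcs.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes notation, and section~\ref{sec:lacunary} proves the lacunary estimate. Section~\ref{sec:general} states Theorem~\ref{thm:general}, the general form of Theorem~\ref{thm:main}. Section~\ref{sec:circle} treats the minor and major arcs, and section~\ref{sec:proof} completes the proof. The last two sections are applications: section~\ref{sec:ergodic} proves Theorem~\ref{thm:ergodic}, and section~\ref{sec:mean} widens the range of Theorem~\ref{thm:main}.

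\section{Notations}\label{sec:notation}

\begin{itemize}
\item $e(t)=e^{2\pi it}$, $\T=\R/\Z$, and $\|\cdot\|_p$ is the norm of $\ell^p(\Z^d)$.
\item Implicit constants may depend on $k,d,p,\theta$ and $\eps$. An estimate containing $\eps$ is asserted for every $\eps>0$.
\item $R$ runs over $2,4,8,\dots$, and $\sum_{a/q}$ runs over reduced fractions with $1\le a\le q$.
\item $\bu=\max\{1,|u|\}$, $B_N=\{0,\dots,N-1\}^d$ and $Q(y)=y_1^k+\dots+y_d^k$.
\item In the estimates below $1<p\le2$, and $s=2d(1-1/p)$.
\end{itemize}

For $N\in\N$ and $t\in\T$ define
\begin{align*}
T_{N,t}f(x)&=N^{-d}\sum_{y\in B_N}e(tQ(y))f(x-y),\\
w_N(t)&=\sup_{\eta\in\T}\Big|\frac1N\sum_{0\le n<N}e(tn^k+\eta n)\Big|.
\end{align*}
The operator $T_{N,t}$ has norm $1$ on $\ell^1$. Its multiplier is a product of $d$ one-dimensional sums, so it has norm $w_N(t)^d$ on $\ell^2$. By the Riesz--Thorin theorem,
\begin{equation}\label{single}
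\|T_{N,t}f\|_p\le w_N(t)^s\|f\|_p.
\end{equation}
By the Hardy--Littlewood maximal theorem, $Mf=\sup_NT_{N,0}|f|$ is of weak type $(1,1)$ and is bounded on $\ell^2$.

\section{Estimates for lacunary maximal functions}\label{sec:lacunary}

For $1\le q\le R$ and $u\in\R$, put $L=\lfloor R/q\rfloor$ and
\begin{align*}
U_{R,q,u}f(x)&=L^{-d}\sum_{m\in B_L}e\big(uQ(m/L)\big)f(x-qm),\\
U^*_{q,u}f&=\sup_{R\ge q\bu^2}|U_{R,q,u}f|.
\end{align*}

\begin{prop}\label{prop:lacunary}
Uniformly in $q$ and $u$, we have $\|U^*_{q,u}f\|_p\lesssim\bu^{-s/k+\eps}\|f\|_p$.
\end{prop}

\begin{proof}
Write $h=\bu$. On each coset of $q\Z^d$ the operator $U_{R,q,u}$ acts as $T_{L,u/L^k}$ acts on $\Z^d$. So it suffices to bound $Sf=\sup_L|T_{L,u/L^k}f|$, where $L$ runs over the values of $\lfloor R/q\rfloor$ with $R\ge qh^2$. Each of these is at least $h^2/2$, and at least twice the preceding one.

The multiplier of $T_{L,u/L^k}$ is $m_{L,u}(\xi)=g(\xi_1)\cdots g(\xi_d)$, where
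\[
g(\eta)=\frac1L\sum_{0\le n<L}e\big(u(n/L)^k+\eta n\big),\qquad|\eta|\le\tfrac12 .
\]
We claim that
\begin{equation}\label{g}
|g(\eta)|\lesssim\frac h{L|\eta|}\qquad\text{and}\qquad|g(\eta)|\lesssim h^{-1/k}.
\end{equation}
The first bound is summation by parts, as $e(u(n/L)^k)$ has total variation $O(h)$. It implies the second if $L|\eta|\ge h^{3/2}$. Otherwise $g(\eta)$ is a Riemann sum for $\int_0^1e(uy^k+L\eta y)\,dy$ with error $O(h^{3/2}/L)=O(h^{-1/2})$. The phase has $k$th derivative $k!\,u$, so the integral is $O(h^{-1/k})$ by van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Ste93}. This proves \eqref{g}.

Let $\delta=h^{-d/k}$ and $|\xi|=\max_i|\xi_i|$. The operator
\[
D_L=T_{L,u/L^k}-m_{L,u}(0)\,T_{L,0}
\]
has multiplier $\Delta_L=m_{L,u}-m_{L,u}(0)m_{L,0}$. This vanishes at the origin and has gradient $O(L)$. Together with \eqref{g}, whose first bound also applies to $u=0$, this gives
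\[
|\Delta_L(\xi)|\lesssim\min\Big\{L|\xi|,\ \delta,\ \frac h{L|\xi|}\Big\}.
\]
Only $O(\log 2h)$ values of $L$ satisfy $\delta\le L|\xi|\le h/\delta$, and the others contribute two geometric series. Hence $\sum_L|\Delta_L(\xi)|^2\lesssim\delta^2\log2h$. Since
\[
Sf\lesssim\delta Mf+\Big(\sum_L|D_Lf|^2\Big)^{1/2},
\]
Plancherel's theorem gives $\|Sf\|_2\lesssim h^{-d/k+\eps}\|f\|_2$. Also $Sf\le Mf$, so $S$ is of weak type $(1,1)$ uniformly in $q$ and $u$. By the Marcinkiewicz theorem, its norm on $\ell^p$ is $O\big((h^{-d/k+\eps})^{2-2/p}\big)$.
\end{proof}

\section{Hypothesis $H_k(\theta)$ and the general form of Theorem~\ref{thm:main}}\label{sec:general}

Following \cite{Hug13}, we express the arithmetic input as a hypothesis with a parameter $0<\theta<1$.

\begin{Hypothesis}
Whenever $(a,q)=1$ and $|t-a/q|\le q^{-2}$,
\[
w_N(t)\lesssim N^\eps\big(q^{-1}+N^{-1}+qN^{-k}\big)^\theta.
\]
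\end{Hypothesis}

\begin{rem}
Summing over $1\le n\le N$ instead changes $w_N$ by at most $2/N$, which does not affect the hypothesis. In \cite{Hug13} the hypothesis is printed with the restriction $q\le N$, but it is applied there to larger $q$. We use the standard unrestricted form, which is the one that Weyl and Wooley prove.
\end{rem}

Weyl's inequality \cite[Lemma 2.4]{Vau97} is $H_k(2^{1-k})$. The next result is contained in \cite[Theorem 1.5]{Woo12}.

\begin{Wooley}
For $k\ge3$, Hypothesis $H_k(\theta)$ holds with $\theta=\frac1{2k(k-1)}$.
\end{Wooley}

\begin{thm}\label{thm:general}
Let $k\ge2$ and assume $H_k(\theta)$. Suppose that $d>k/\theta$ and that \eqref{waring} holds. Then $A_*$ is bounded on $\ell^p(\Z^d)$ for $p>\frac d{d-k/(2\theta)}$.
\end{thm}

Wooley's value of $\theta$ gives Theorem~\ref{thm:main}. The choice $k=2$, $\theta=\frac12$ gives the Magyar--Stein--Wainger theorem. Theorem~\ref{thm:general} also contains \cite[Theorem 3]{Hug13}, whose assumptions $k\geq3$ and $d>k(k+2)$ imply \eqref{waring}.

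\section{The circle method}\label{sec:circle}

\subsection{The decomposition}
Let $S_r^+$ be the set of points of $S_r$ with non-negative coordinates, and choose $R$ with $R/2\le r<R$. Then $S_r^+\subset B_R$, and orthogonality gives
\[
\sum_{y\in S_r^+}f(x-y)=R^d\int_0^1e(-r^kt)\,T_{R,t}f(x)\,dt .
\]
Therefore \eqref{waring} implies
\begin{equation}\label{absolute}
\frac1{\#S_r}\Big|\sum_{y\in S_r^+}f(x-y)\Big|\lesssim I_Rf(x):=R^k\int_0^1|T_{R,t}f(x)|\,dt .
\end{equation}
The sphere $S_r$ is covered by $2^d$ reflections of $S_r^+$, and $|A_rf|\le A_r|f|$. So it is enough to bound $\sup_RI_Rf$.

For $X\ge1$ let $\Maj(X)\subset\T$ consist of the points $a/q+uR^{-k}$ with $(a,q)=1$ and $q\bu\le X$. Then
\begin{equation}\label{measure}
R^k|\Maj(X)|\le\sum_{a/q}\int_{q\bu\le X}du\le\sum_{q\le X}q\cdot\frac{2X}q\le2X^2 .
\end{equation}
The \emph{major arcs} are $\Maj(R^{1/4})$, and the \emph{minor arcs} $\mnr$ are their complement.

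\subsection{Bounds for exponential sums}
The hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:minor}
Assume $H_k(\theta)$ and $s>k/\theta$. Then for some $\nu>0$,
\begin{equation}\label{arith}
R^k\int_\mnr w_R(t)^s\,dt\lesssim R^{-\nu}\qquad\text{and}\qquad\sum_{a/q}w_q(a/q)^s<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le X\le R$ and $t\notin\Maj(X)$. Dirichlet's theorem gives coprime $a,q$ with $q\le R^k/X$ and $|t-a/q|\le X/(qR^k)\le q^{-2}$. Since $t\notin\Maj(X)$, we have $q>X$. The hypothesis now yields
\begin{equation}\label{off}
w_R(t)\lesssim R^\eps X^{-\theta}.
\end{equation}
Cover $\mnr$ by $\T\setminus\Maj(R)$ and the sets $\Maj(2X)\setminus\Maj(X)$ with $X=2^jR^{1/4}<R$, $j\ge0$. By \eqref{measure} and \eqref{off},
\[
R^k\int_\mnr w_R(t)^s\,dt\lesssim R^\eps\Big(R^{k-s\theta}+\sum_XX^{2-s\theta}\Big).
\]
As $s\theta>k\ge2$, this is $O(R^{-\nu})$. The hypothesis with $N=q$ gives $w_q(a/q)\lesssim q^{-\theta+\eps}$, and $\sum_qq^{1-s\theta+\eps}$ converges for small $\eps$.
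\end{proof}

\subsection{Factorization on the major arcs}

\begin{Factorization}
If $q\le R$, then
\[
\big\|T_{R,\,a/q+uR^{-k}}f-U_{R,q,u}T_{q,a/q}f\big\|_p\lesssim\frac{q\bu}R\,\|f\|_p .
\]
\end{Factorization}

\begin{proof}
Let $L=\lfloor R/q\rfloor$. Each $y\in B_{qL}$ is uniquely $qm+b$ with $m\in B_L$ and $b\in B_q$, and $Q(y)\equiv Q(b)\pmod q$. So the kernels of the two operators are
\begin{align*}
&R^{-d}\,e\big(aQ(y)/q\big)\,e\big(uQ(y/R)\big)&&\text{on }B_R,\\
&(qL)^{-d}\,e\big(aQ(y)/q\big)\,e\big(uQ(m/L)\big)&&\text{on }B_{qL}.
\end{align*}
Since $R-q<qL\le R$, we have $y/R-m/L=O(q/R)$. Thus the phases differ by $O(|u|q/R)$ on $B_{qL}$. Changing the cube and its normalization costs $2(1-(qL/R)^d)=O(q/R)$ in $\ell^1$. Hence the kernels differ by $O(q\bu/R)$ in $\ell^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

The stated range contains $p=2$, and $A_*$ is bounded on $\ell^\infty$. By interpolation we may assume $p\le2$. The condition on $p$ then says exactly that $s>k/\theta$.

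Substituting $t=a/q+uR^{-k}$ on the major arcs gives
\begin{equation}\label{split}
I_Rf\le E_Rf+\sum_{a/q}\int_{q\bu\le R^{1/4}}|U_{R,q,u}T_{q,a/q}f|\,du,
\end{equation}
where
\begin{align*}
E_Rf={}&R^k\int_\mnr|T_{R,t}f|\,dt\\
&+\sum_{a/q}\int_{q\bu\le R^{1/4}}\big|T_{R,\,a/q+uR^{-k}}f-U_{R,q,u}T_{q,a/q}f\big|\,du .
\end{align*}
Apply Minkowski's inequality to $E_Rf$. For the first term use \eqref{single} and \eqref{arith}, and for the second use the Factorization Lemma and \eqref{measure}. This gives
\begin{equation}\label{error}
\|E_Rf\|_p\lesssim\big(R^{-\nu}+R^{1/2}R^{-3/4}\big)\|f\|_p,
\end{equation}
which is summable over $R$.

Since $q\bu\le R^{1/4}$ implies $R\ge q\bu^2$, the last term of \eqref{split} is at most
\[
Vf:=\sum_{a/q}\int_\R U^*_{q,u}T_{q,a/q}f\,du ,
\]
which does not depend on $R$. By Proposition~\ref{prop:lacunary} and \eqref{single},
\begin{equation}\label{mainterm}
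\|Vf\|_p\lesssim\Big(\sum_{a/q}w_q(a/q)^s\Big)\Big(\int_\R\bu^{-s/k+\eps}\,du\Big)\|f\|_p\lesssim\|f\|_p .
\end{equation}
The sum converges by \eqref{arith}, and the integral converges for small $\eps$ because $s>k$. Therefore
\[
\big\|\sup_RI_Rf\big\|_p\le\sum_R\|E_Rf\|_p+\|Vf\|_p\lesssim\|f\|_p .
\]
This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.\qed

\section{Ergodic arithmetic $k$-spherical averages}\label{sec:ergodic}

The domination by $Vf$ takes the place of the oscillation inequality used in \cite{Mag02,Hug13}. Theorem~\ref{thm:ergodic} is the case $\theta=\frac1{2k(k-1)}$ of the following statement.

\begin{Ergodic}
Let $k\ge3$ and assume $H_k(\theta)$. Let $d>\max\{k(k+2),k/\theta\}$ and $p>\frac d{d-k/(2\theta)}$. If $\tau$ is strongly ergodic and $f\in L^p(\Omega)$, then $\mathfrak A_rf\to\int f\,d\mu$ almost everywhere.
\end{Ergodic}

\begin{proof}
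Let our operators act on functions on $\Omega$, with $f(\tau^yx)$ in place of $f(x-y)$. By Calder\'on's transference principle \cite{Cal68}, the $\ell^p$ bounds above for convolution operators and their suprema also hold on $L^p(\Omega)$. In particular $\sup_r|\mathfrak A_rf|$ is bounded on $L^p(\Omega)$, so we may assume that $f$ is bounded and has mean zero.

The reflections of $S_r^+$ overlap only at points with a zero coordinate. By \eqref{waring} in dimensions $d$ and $d-1$, these form a proportion $O(1/r)$ of $S_r$. Inverting some of the $\tau_i$ preserves strong ergodicity. So by \eqref{absolute} it suffices to show that $I_Rf\to0$ almost everywhere.

By \eqref{error} and \eqref{mainterm} with $p=2$, almost everywhere $E_Rf\to0$ and $Vf<\infty$. Fix $a/q$ and put $F=T_{q,a/q}f$, which has mean zero. By dominated convergence in \eqref{split}, we need only show that almost every $x$ satisfies $U_{R,q,u}F(x)\to0$ for all $u$.

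Since $(\tau_1^q,\dots,\tau_d^q)$ is ergodic, $F$ is an $L^2$ limit of functions
\[
G=\sum_{i=1}^d(\phi_i-\phi_i\circ\tau_i^q),\qquad\phi_i\in L^\infty(\Omega).
\]
Summation by parts gives $|U_{R,q,u}G|\lesssim\max_i\|\phi_i\|_\infty\,q\bu/R$. Hence
\[
\sup_u\,\limsup_{R\to\infty}|U_{R,q,u}F|\le\sup_L\,L^{-d}\sum_{m\in B_L}|F-G|\circ\tau^{qm}.
\]
By the transferred bound for $M$, the right side has $L^2$ norm $O(\|F-G\|_{L^2})$, which can be made arbitrarily small. So the left side vanishes almost everywhere.
\end{proof}

\section{A wider range from mean values}\label{sec:mean}

Section~\ref{sec:proof} used only \eqref{waring}, \eqref{arith} and $s>k$. The first bound in \eqref{arith} is an average over $t$, so mean value theorems can be inserted directly.

\begin{thm}\label{thm:mean}
Let $k\ge3$, $d>k(k+1)$ and $p>\frac d{d-k(k+1)/2}$. Then $A_*$ is bounded on $\ell^p(\Z^d)$.
\end{thm}

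\begin{proof}
Put $\ell=k(k+1)/2$. As before we may assume $p\le2$, and we must verify \eqref{arith} for $s>2\ell$.

Vinogradov's mean value theorem \cite{BDG16,Woo16} states that the system $\sum_{i\le\ell}n_i^j=\sum_{i\le\ell}m_i^j$ $(1\le j\le k)$ has $J\lesssim R^{\ell+\eps}$ solutions in integers $0\le n_i,m_i<R$. We remove the supremum in $w_R$ as in \cite[Lemma 3.2]{ACHK18}. Expand the $\ell$th power of the Weyl sum, and group its terms by the $O(R^{k(k-1)/2})$ values of $(\sum_in_i^j)_{1\le j<k}$. The factor involving $\eta$ is constant on each group. So the Cauchy--Schwarz inequality and orthogonality in $t$ give
\[
\int_0^1w_R(t)^{2\ell}\,dt\lesssim R^{-2\ell}R^{k(k-1)/2}J\lesssim R^{-k+\eps}.
\]
By \eqref{off} and Weyl's inequality, $w_R\lesssim R^{-c}$ on $\mnr$ for some $c>0$. The first bound in \eqref{arith} follows.

Hua's bound \cite[Theorem 7.1]{Vau97} says that the Fourier coefficients of $n\mapsto e(an^k/q)$ on $\Z/q\Z$ are $O(q^{-1/k+\eps})$. Expanding in this Fourier series,
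\[
w_q(a/q)\lesssim q^{-1/k+\eps}\sup_\eta\sum_{b=1}^q\Big|\frac1q\sum_{0\le n<q}e\big((\eta-b/q)n\big)\Big|\lesssim q^{-1/k+\eps}\log 2q .
\]
Since $s>2k$, the second bound in \eqref{arith} follows.
\end{proof}

\begin{rem}
As $d\to\infty$, the threshold for $p$ in Theorem~\ref{thm:mean} is $1+k(k+1)/(2d)+O(d^{-2})$. That of \cite{ACHK18} is $1+\min\{k2^{k-1},k^2(k-1)\}/(2d)+O(d^{-2})$. So our range is wider when $k\ge4$ and $d$ is large, while \cite{ACHK18} reaches lower dimensions. Neither reaches the threshold $\frac d{d-k}$ conjectured in \cite{Hug13}.
\end{rem}

\end{document}
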